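\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\lan}{\overset{L}{\longrightarrow}}

\title[Six lantern substitutions on $K3\#2\CPb$]
{Six lantern substitutions on $K3\#2\CPb$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Akhmedov and J.-Y. Park showed that six lantern substitutions turn the genus two Lefschetz fibration on $K3\#2\CPb$ into an irreducible symplectic $4$-manifold homeomorphic but not diffeomorphic to $3\CP\#15\CPb$. We give a short proof of this theorem. Two substitutions are made in the $3$-chain word, and two in each of two copies of the word for the hyperelliptic involution. The resulting fibration is visibly a fiber sum, and its vanishing cycles include the standard generators of the fundamental group of the fiber. We also recover the infinite symplectic and non-symplectic families homeomorphic to $3\CP\#(19-k)\CPb$ for $1\le k\le 4$.
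\end{abstract}

\maketitle

\section{Introduction}

A Lefschetz fibration over $S^2$ is encoded by a product of right handed Dehn twists equal to the identity, so relations in the mapping class group can be used to perform surgery on symplectic $4$-manifolds. H. Endo and Y. Gurtas \cite{EG} identified the surgery given by the lantern relation as the rational blowdown of a sphere of square $-4$. A. Akhmedov and J.-Y. Park \cite{AP} applied it six times to the relator $\varrho=(c_5c_4c_3c_2c_1)^6$ of $K3\#2\CPb$, and obtained an irreducible exotic $3\CP\#15\CPb$. Their proof rewrites the whole relator more than twenty times, finds the fundamental group from the resulting list of $24$ curves, and follows the Seiberg-Witten invariants through the rational blowdowns.

Later, J.-Y. Park \cite{P} found a seventh substitution and showed that the fibrations obtained after two to six substitutions are fiber sums. After two, he has the sum of Matsumoto's fibration and the fibration with monodromy $I^2$, where $I=c_5c_4c_3c_2c_1^2c_2c_3c_4c_5$. He relates this sum to $\varrho$ by means of the Siebert--Tian holomorphicity theorem. Four substitutions in $I^2$ had been found in \cite[Example 5.3]{EG}, by another long computation. R. \.{I}. Baykur and M. Korkmaz \cite{BK} constructed exotic manifolds in the same homeomorphism class directly as twisted fiber sums, choosing the twisting so as to kill the fundamental group.

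In this article we keep Park's division into two substitutions followed by four, and, as in \cite{EG,BK}, we obtain minimality from Usher's theorem on fiber sums. Our contribution consists of three observations which remove the computations. First, two substitutions in $(c_3c_2c_1)^4$ create two letters $c_5$. Since $(c_3c_2c_1)^4=c_5^2$, the remaining letters form a relator, and we never need to know what they are. Second, the ten letter word $I$ admits two substitutions on its own, because it is equivalent to one letter followed by a palindrome in $c_1c_5$, $c_2c_4$ and $c_3$. Third, $I$ is central, so its two copies can be conjugated independently beforehand. This makes $c_1,c_2,c_4,c_5$ vanishing cycles of the final fibration.

Sections 2 and 3 collect standard facts about mapping class groups and Lefschetz fibrations. Section 4 recalls knot surgery, and is needed only for the infinite families. In Section 5 we prove the main theorem of \cite{AP} (Theorem~\ref{main}), and then construct these families (Theorem~\ref{families}).

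\section{Mapping Class Groups}

Let $\Sigma$ be the closed oriented surface of genus two and $M_2$ its mapping class group. We use the same symbol for the isotopy class of an essential simple closed curve and for the right handed Dehn twist about it. Products act from right to left. Let $c_1,\dots,c_5$ be the standard chain: $c_i$ meets $c_{i+1}$ transversely in one point, and all other pairs are disjoint. The pairs $(c_1,c_2)$ and $(c_4,c_5)$ lie on the two handles, and represent the four standard generators of $\pi_1(\Sigma)$ up to conjugacy. The relations recalled below can be found in \cite{FM}.

\begin{defn}
A \emph{word} is a finite sequence of right handed Dehn twists, called its \emph{letters}. It is a \emph{relator} if its product is $1$. For $f\in M_2$, the word ${}_f(W)$ is obtained by applying $f$ to every curve of $W$. We write $W\sim W'$ if the two words are related by \emph{Hurwitz moves} $a\cdot b\leftrightarrow{}_a(b)\cdot a$ on adjacent letters.
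\end{defn}

Hurwitz moves preserve the product, and can be made inside a subword without affecting the other letters. For any words $U,V$ they give
\begin{equation}\label{slide}
UV\ \sim\ {}_U(V)\,U\ \sim\ V\,{}_{U'}(U),\qquad\text{where } U'=V^{-1}\in M_2 .
\end{equation}
In particular, any chosen letters of a word can be \emph{collected on the left}. They arrive unchanged and in their original order, while the other letters are replaced by conjugates.

\subsection{Braid and Chain Relations}
If $a$ and $b$ are disjoint, then $ab\sim ba$. If they meet transversely in one point, then ${}_{ab}(a)=b$, and so $aba\sim bab$. For $1\le n\le5$ put
\[
\theta_n=c_n\cdots c_2c_1,\qquad I_n=c_n\cdots c_2c_1\cdot c_1c_2\cdots c_n,
\]
and abbreviate $\theta=\theta_5$ and $I=I_5$. From ${}_{c_{i+1}c_i}(c_{i+1})=c_i$ we get
\begin{equation}\label{shift}
\theta_n(c_{i+1})=c_i\qquad(1\le i<n).
\end{equation}
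We define $c_0=\theta(c_1)$, so that $\theta^{-1}(c_i)=c_{i+1}$ for $0\le i\le4$.

Both boundary curves of a regular neighborhood of $c_1\cup c_2\cup c_3$ are isotopic to $c_5$. The $3$-chain relation therefore reads
\begin{equation}\label{chain}
\theta_3^4=c_5^2\quad\text{in }M_2.
\end{equation}

\subsection{Central Words}
The product of $I$ is the hyperelliptic involution, which is central in $M_2$. The next lemma is well known; compare \cite{Au}.

\begin{lem}\label{central}
Let $W$ be a word whose product is central. Then $W$ is equivalent to each of its cyclic permutations, and $W\sim{}_f(W)$ for every $f$ in the subgroup generated by the letters of $W$.
\end{lem}

\begin{proof}
Write $W=aU$ with $a$ a letter. The product of $U$ commutes with the twist $a$, so it fixes the curve $a$, and \eqref{slide} gives $aU\sim Ua$. This proves the first claim. It also gives $aU\sim{}_a(U)\,a={}_a(Ua)\sim{}_a(aU)$. Every letter is the first letter of some cyclic permutation, so $W\sim{}_a(W)$ for every letter $a$ of $W$. Finally, the elements $f$ with $W\sim{}_f(W)$ form a subgroup.
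\end{proof}

\subsection{Lantern Relation}
Let $a,b$ be disjoint curves whose union does not separate $\Sigma$. Cutting along them gives a four-holed sphere with boundary curves $a,a,b,b$. Choose a curve $c$ in it which is not boundary parallel and does not separate $\Sigma$. The lantern relation then has the form
\[
a^2b^2=c\,x\,y,
\]
where $x,y$ are essential curves, exactly one of which separates $\Sigma$. Replacing a subword $a^2b^2$ by $cxy$ is a \emph{lantern substitution}, denoted by $\lan$. We will use the following three cases and their conjugates:
\[
c_1^2c_3^2\lan c_5\,x\,y,\qquad c_1^2c_5^2\lan c_3\,x'y',\qquad c_2^2c_4^2\lan c\,x''y''.
\]

\section{Lefschetz Fibrations}

A nonempty relator $W$ determines a relatively minimal genus two Lefschetz fibration $X_W\to S^2$ whose vanishing cycles are the letters of $W$. Equivalent relators give isomorphic fibrations, $X_W$ is symplectic with symplectic fibers, and the inclusion of a regular fiber induces a surjection $\pi_1(\Sigma)\to\pi_1(X_W)$ which kills the vanishing cycles \cite[Chapters 8 and 10]{GS}. The relator $\varrho=\theta^6$ gives $K3\#2\CPb$.

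If $W$ has $n$ nonseparating and $s$ separating letters, then
\begin{equation}\label{numbers}
e(X_W)=n+s-4,\qquad\sigma(X_W)=-\tfrac15(3n+s),
\end{equation}
the second formula being due to Matsumoto \cite{Ma}. Each of the above lantern substitutions changes $(n,s)$ to $(n-2,s+1)$.

If $W=W_1W_2$, where $W_1$ and $W_2$ are relators, then $X_W$ is a fiber sum of $X_{W_1}$ and $X_{W_2}$. We use two general theorems.

\begin{thm}[Usher \cite{U}; see \cite{B} for a short proof]\label{usher}
A fiber sum of two relatively minimal Lefschetz fibrations over $S^2$ of the same positive genus, each having a singular fiber, is a minimal symplectic $4$-manifold.
\end{thm}

\begin{thm}[{Hamilton--Kotschick \cite[Corollary 1]{HK}}]\label{hk}
A closed, simply connected, minimal symplectic $4$-manifold is irreducible. That is, in any smooth connected sum decomposition one summand is a homotopy sphere.
\end{thm}

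\section{Knot Surgery}\label{knot}

Nothing in this section is used for Theorem~\ref{main}. Let $Y$ be a closed, simply connected, smooth $4$-manifold with $b_2^+>1$. We identify $H_2(Y)$ with $H^2(Y)$, and write the Seiberg-Witten invariant as a finite sum $SW_Y=\sum SW_Y(L)\,e^L$ over the basic classes $L$.

Let $T\subset Y$ be a homologically essential torus of square zero. By the adjunction inequality, $L\cdot T=0$ for every basic class $L$. For a knot $K$, the manifold $Y_K$ is obtained by replacing $T\times D^2$ with $S^1\times(S^3\setminus\nu K)$, so that the longitude of $K$ is glued to $\partial D^2$.

\begin{thm}[Fintushel--Stern \cite{FS}; see \cite{F} for this form]\label{fs}
If $\pi_1(Y\setminus T)=1$, then $Y_K$ is homeomorphic to $Y$, and $SW_{Y_K}=SW_Y\cdot\Delta_K(e^{2T})$, where $\Delta_K$ is the symmetrized Alexander polynomial. If $Y$ and $T$ are symplectic and $K$ is fibered, then $Y_K$ is symplectic. If $\Delta_K$ is not monic, then $Y_K$ has no symplectic structure.
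\end{thm}

We also need two standard properties of basic classes.

\begin{enumerate}
\item[(a)] If $Y$ is symplectic, its canonical class $\kappa$ is basic \cite{T1}. If $Y$ is also minimal, then $(\kappa-L)^2\ge0$ for every basic class $L$. Indeed, by \cite{T2} the class $(\kappa-L)/2$ is represented by a possibly empty disjoint union of symplectic surfaces, each of which is an exceptional sphere or has nonnegative square.

\item[(b)] If $Y$ is reducible, then for every basic class $L$ there is a basic class $L'$ with $(L-L')^2<0$. Indeed, by the vanishing theorem for connected sums, one summand $N$ is negative definite, with $b_2(N)>0$. By Donaldson's theorem its form is diagonal, so the characteristic class $L|_N$ is nonzero. By the general blow-up formula, changing the sign of $L|_N$ gives a basic class $L'$; see \cite{KMT} and \cite[Section 2.4]{GS}.
\end{enumerate}

\section{Construction of the exotic 4-manifolds}

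\begin{thm}[Akhmedov--Park]\label{main}
Hurwitz moves and six lantern substitutions transform the monodromy $\varrho=(c_5c_4c_3c_2c_1)^6$ of the genus two Lefschetz fibration on $K3\#2\CPb$ into the monodromy of a fibration whose total space $X$ is symplectic, irreducible, and homeomorphic but not diffeomorphic to $3\CP\#15\CPb$.
\end{thm}

The proof rests on two lemmas. The first splits off a fiber summand.

\begin{lem}\label{first}
Hurwitz moves and two lantern substitutions transform $\varrho$ into $I\cdot I\cdot R$, where $R$ is a relator with eight letters.
\end{lem}

\begin{proof}
We start with a classical identity for the full twist braid. For $n=4,5$ and $1\le k\le n$ we have
\[
\theta_n^k\sim(c_{n-k+1}\cdots c_{n-1}c_n)\,\theta_{n-1}^k.
\]
For $k=1$ this is the equality $\theta_n=c_n\theta_{n-1}$. To pass from $k<n$ to $k+1$, multiply by $\theta_n$ on the left and move the letters in parentheses across it. By \eqref{slide} and \eqref{shift}, this lowers each of their indices by one. The case $k=n$ gives $\theta_n^{n+1}\sim I_n\theta_{n-1}^n$, and hence
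\[
\varrho=\theta_5^6\ \sim\ I\,\theta_4^5\ \sim\ I\,I_4\,\theta_3^4.
\]

The word $\theta_3^4$ contains four letters $c_1$ and four letters $c_3$. We collect them on the left, substitute twice, and collect the two new letters $c_5$:
\[
\theta_3^4\ \sim\ (c_1^2c_3^2)^2\,U\ \lan\ \lan\ (c_5xy)^2\,U\ \sim\ c_5^2\,R.
\]
Here $U$ has four letters and $R$ has eight. The product has not changed, so $R$ is a relator by \eqref{chain}. We have reached $I\cdot I_4c_5^2\cdot R$. The middle factor is a cyclic permutation of $I=c_5I_4c_5$, so it is equivalent to $I$ by Lemma~\ref{central}.
\end{proof}

\begin{lem}\label{second}
Hurwitz moves and two lantern substitutions transform $I$ into a word $J$ which contains the letters $c_0$ and $c_3$.
\end{lem}

\begin{proof}
Put $A=c_1c_5$ and $B=c_2c_4$. We first use $\theta\cdot c_1\sim c_0\cdot\theta$, and then apply the braid relation to each underlined subword, commuting disjoint letters as needed:
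\begin{align*}
I=\theta\cdot c_1c_2c_3c_4c_5
&\ \sim\ c_0\cdot c_5c_4c_3\,\underline{c_2c_1c_2}\,c_3c_4c_5\\
&\ \sim\ c_0\cdot A\,c_4\,\underline{c_3c_2c_3}\,c_4\,A\\
&\ \sim\ c_0\cdot A\,B\,c_3\,B\,A.
\end{align*}
The subword $Bc_3B\sim c_2^2c_4^2\cdot{}_{B^{-1}}(c_3)$ admits a lantern substitution. Call the resulting word $V$. Then
\[
c_0\,A\,V A\ \sim\ c_0\cdot c_1^2c_5^2\cdot{}_{A^{-1}}(V)\ \lan\ c_0\cdot c_3\,x'y'\cdot{}_{A^{-1}}(V)=J.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{first}, two substitutions take $\varrho$ to $I\cdot I\cdot R$. By Lemma~\ref{central}, this word is equivalent to ${}_{\theta^{-1}}(I)\cdot{}_{\theta^{-2}}(I)\cdot R$. We apply the corresponding conjugates of Lemma~\ref{second} to the first two factors. After six substitutions in all, we arrive at the relator
\[
H\cdot R,\qquad\text{where }H={}_{\theta^{-1}}(J)\cdot{}_{\theta^{-2}}(J).
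\]
Let $X$ be the total space of its fibration.

Since $J$ contains $c_0$ and $c_3$, the first factor of $H$ contains $c_1$ and $c_4$, and the second contains $c_2$ and $c_5$. These four curves normally generate $\pi_1(\Sigma)$, so $X$ is simply connected.

The six substitutions change $(n,s)$ from $(30,0)$ to $(18,6)$. By \eqref{numbers}, $e(X)=20$ and $\sigma(X)=-12$, so $b_2^+(X)=3$ and $b_2^-(X)=15$. The intersection form is odd, because its signature is not divisible by $8$. By Freedman's theorem \cite{Fr}, $X$ is homeomorphic to $3\CP\#15\CPb$.

Finally, $R$ is a relator, hence so is $H$, and $X$ is a fiber sum of $X_H$ and $X_R$. It is therefore a minimal symplectic manifold by Theorem~\ref{usher}, and irreducible by Theorem~\ref{hk}. In particular, it is not diffeomorphic to $3\CP\#15\CPb$.
\end{proof}

The fiber sum decomposition also supplies a torus for knot surgery. This gives the second theorem of \cite{AP}.

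\begin{thm}[Akhmedov--Park]\label{families}
The homeomorphism class of $X$ contains infinitely many pairwise non-diffeomorphic irreducible symplectic $4$-manifolds, and infinitely many pairwise non-diffeomorphic irreducible $4$-manifolds with no symplectic structure.
\end{thm}

\begin{proof}
Write $X=X_+\cup_{\Sigma\times S^1}X_-$, where $X_+$ and $X_-$ are the fibrations over disks given by $H$ and $R$. The letters $c_1,c_2,c_4,c_5$ of $H$ show that $X_+$ is simply connected. Choose a nonseparating letter $\beta$ of $R$ and a curve $\gamma$ meeting it transversely once. The torus $T=\gamma\times S^1$ has square zero, and is Lagrangian for a fiber sum symplectic form, which is a product near $\Sigma\times S^1$. The curve $\beta$ is null-homotopic in both $X_+$ and $X_-$. The two null-homotopies form a map of a sphere which meets $T$ transversely in one point. Thus $T$ is primitive in homology and $\pi_1(X\setminus T)=1$. After a perturbation of the form, $T$ is symplectic \cite[Lemma 1.6]{G}, and Theorem~\ref{fs} applies.

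Let $\kappa$ be the canonical class of $X$ and put $t=e^{2T}$. The terms of $SW_X$ with classes in $\kappa+2\mathbb ZT$ add up to $e^\kappa p(t)$, where the Laurent polynomial $p$ is nonzero by (a) of Section~\ref{knot}. The corresponding part of $SW_{X_K}$ is
\begin{equation}\label{part}
e^\kappa\,p(t)\,\Delta_K(t)\neq0.
\end{equation}
So $X_K$ has a basic class $\kappa+2iT$. Every basic class of $X_K$ has the form $L+2jT$ with $L$ basic for $X$. The difference of these two classes has square $(\kappa-L)^2$, which is nonnegative by (a). By (b), $X_K$ is irreducible for every knot $K$.

If $K$ is the $(2,2r+1)$ torus knot, then $X_K$ is symplectic, and by \eqref{part} two of its basic classes differ by $dT$ with $d\ge4r$. If $K$ is the twist knot with $\Delta_K(t)=rt-(2r-1)+rt^{-1}$, where $r\ge2$, then $X_K$ is not symplectic, and by \eqref{part} it has a Seiberg-Witten invariant of absolute value at least $r$. A given manifold has only finitely many basic classes, so each of the two sequences contains infinitely many diffeomorphism types.
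\end{proof}

\begin{rmk}
In Lemma~\ref{second} we may omit the first substitution, or both, and the resulting word still contains $c_0$ and $c_3$. The proofs of Theorems~\ref{main} and~\ref{families} therefore work with $m$ substitutions for every $3\le m\le6$, with $e=26-m$ and $\sigma=m-18$. They give the same conclusions for $3\CP\#(21-m)\CPb$, which is the whole range treated in \cite{AP}. We do not claim that our relators are Hurwitz equivalent to the particular ones written there.
\end{rmk}

\end{document}
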